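\documentclass[aps,prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\sla}[1]{/\!\!\!#1}
\newcommand{\ImF}{{\rm Im}\,F}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Higgs boson pair production at the LC in the Noncommutative Standard Model:
the term linear in $\Theta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing calculations of $e^+e^-\to HH$ in the noncommutative (NC) standard model keep only
the square of the tree amplitude, which is of order $\alpha^2/\Lambda^4$ at large NC scale
$\Lambda$. We show that the leading NC correction is instead of order $\alpha^3/\Lambda^2$.
It comes from the interference of that amplitude with the absorptive part of the standard
model $W$ and $Z$ boxes. We obtain it in closed form, differential and integrated, with the
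exact dependence on $M_W$, $M_Z$ and $M_H$, and prove that it is present at every energy above
threshold. When the vector $\Theta^{0i}$ lies along the beam, the new term exceeds the known one
for $\Lambda\gtrsim2\sqrt s$. It can lower the rate below the standard model value, and it
determines the sign of $\Theta^{0i}$. In an idealized search for a sidereal modulation of the
rate at a Linear Collider (LC), it raises the reach in $\Lambda$ from $1.0$ to $1.8$ TeV at
$\sqrt s=500$ GeV and from $1.8$ to $2.9$ TeV at $\sqrt s=1$ TeV.
\end{abstract}

\maketitle

\section{Introduction}

Now that the Higgs boson has been found near 125 GeV, its production rates in the standard
model (SM) are fixed, and the smallest of them are good places to look for new physics. One
example is $e^+e^-\to HH$. For massless electrons it starts at one loop
\cite{GH,DDJ,LV}, and its cross section peaks at about $0.015$ fb \cite{Vasquez}. On a
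noncommutative (NC) space-time the same reaction occurs at the tree level. In this paper we
calculate the interference between the two mechanisms and show that it is the leading NC effect.

Noncommuting coordinates go back to Snyder \cite{Snyder} and reappear in the low energy
dynamics of D-branes \cite{SW}. They obey
\beq
[\hat X^\mu,\hat X^\nu]=i\Theta^{\mu\nu},\qquad
\Theta^{0i}=\frac{\xi^i}{\Lambda^2},\qquad |\vec\xi\,|=1 ,
\label{theta}
\eeq
with $\Theta^{\mu\nu}$ real, constant and antisymmetric. The second relation defines the NC
scale $\Lambda$ and the direction $\vec\xi$ of the electric part of $\Theta$ in the
center-of-mass frame. We use the metric $(+,-,-,-)$. Fields are multiplied with the
Moyal-Weyl product
\beq
(f\star g)(x)=\exp\Big(\frac i2\Theta^{\mu\nu}\partial^x_\mu\partial^y_\nu\Big)f(x)g(y)\Big|_{y=x}.
\eeq
The Seiberg-Witten (SW) map \cite{SW} expresses the NC fields through ordinary ones. With it
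Calmet {\it et al.} \cite{Calmet} built the NC standard model (NCSM), whose minimal and
non-minimal versions differ in the gauge boson self-couplings \cite{Melic}. Our results hold
in both.

Grosse and Liao \cite{GL} first proposed Higgs pair production as an NC signal. They worked
in NC QED, included the rotation of the earth, and treated the SM process as a separate
background. Das, Prakash and Mitra \cite{DPM} took up the process in the NCSM with a $ZHH$
vertex proportional to $M_H^2$. From assumed event rates and the Higgs mass window of that
time they inferred $665\ {\rm GeV}\le\Lambda\le998$ GeV. The rotation of the earth was added
in Ref.~\cite{DP}. Wang, Tian and Sheng \cite{WTS} showed that this vertex cancels on shell,
and found the tree amplitude to all orders in $\Theta$. Theirs is the most complete treatment
that we know of. In all these works the NC signal is the square of a tree amplitude. It is
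therefore positive, even in $\Theta$, and falls like $\Lambda^{-4}$.

None of these three properties survives once the SM amplitude is included. The NC amplitude is
imaginary relative to the dispersive part of the SM boxes, so it interferes with their
absorptive part, which comes from on-shell $WW$ and $ZZ$ pairs. That an absorptive part can
expose a time-reversal-odd structure is an old idea \cite{DKR}, and an NC tree amplitude was
combined with an SM loop in $\gamma\gamma\to\gamma\gamma$ by Hewett, Petriello and Rizzo
\cite{HPR}. To our knowledge the term linear in $\Theta$ in $e^+e^-\to HH$ has not been
calculated before. It has no analogue for the chirality-flipping dimension-six operators
studied in this channel in Ref.~\cite{Vasquez}.

Sec.~II gives the cross section. In Sec.~III we evaluate it, discuss the angular distributions
and estimate the reach in $\Lambda$. We conclude in Sec.~IV. The derivations are in
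Appendices A--C.

\section{Higgs pair production at a future LC}

Consider $e^-(p_1)\,e^+(p_2)\to H(p_3)\,H(p_4)$ with $m_e=0$. The electron moves along
$\hat z$. The unit vector $\vec n$ along $\vec p_3$ has angles $(\theta,\phi)$, and
$z=\cos\theta$. For electron chirality $\lambda=L,R$ we define
\beq
J_\lambda^\mu=\bar v(p_2)\gamma^\mu P_\lambda u(p_1),\qquad \Delta=p_3-p_4,\qquad
\beta=\sqrt{1-4M_H^2/s},
\eeq
so that $|J_\lambda\cdot\Delta|^2=s^2\beta^2\sin^2\theta$. For longitudinal beam polarizations
$P_\mp$ the cross section is
$\frac14(1-P_-)(1+P_+)\sigma_L+\frac14(1+P_-)(1-P_+)\sigma_R$.
We write $g_Z=g/\cos\theta_W$, $s_W=\sin\theta_W$, $g_L=s_W^2-\frac12$ and $g_R=s_W^2$.

The tree amplitude is due to $s$ channel $Z$ and photon exchange \cite{WTS}. Its sign matters
here, so we rederive it in Appendix A:
\beq
\mathcal A^{\rm NC}_\lambda=i\,\frac{G_\lambda}{s}\,(J_\lambda\cdot\Delta)\,
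\sin(\zeta\,\vec\xi\cdot\vec n)\;e^{i\varphi_e},\qquad \zeta=\frac{s\beta}{4\Lambda^2},
\label{tree}
\eeq
\beq
G_\lambda=-\kappa e^2-g_Z^2g_\lambda\Big(\frac12+\kappa s_W^2\Big)\frac{s}{s-M_Z^2}.
\label{G}
\eeq
The phase $\varphi_e=\mathcal O(\Theta)$ comes from the electron vertex. The real parameter
$\kappa$ says how the Higgs hypercharge is shared between left and right
$\star$-multiplication. The model of Refs.~\cite{Calmet,Melic} has $\kappa=0$, and the
parameter $x$ of Ref.~\cite{WTS} is $(1+\kappa)/2$. The components $\Theta^{ij}$ do not enter.

At $\Theta=0$ the only one-loop diagrams that survive are the $W$ and $Z$ boxes
\cite{DDJ,LV}. Their sum has the form
\beq
\mathcal A^{\rm SM}_\lambda=(J_\lambda\cdot\Delta)\,F_\lambda(s,z),\qquad
F_\lambda(s,-z)=-F_\lambda(s,z),
\eeq
where the second relation is Bose symmetry \cite{LV}. Adding the two amplitudes, and including
the factor $\frac12$ for identical particles, we get
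\beq
\frac{d\sigma_\lambda}{d\Omega}=\frac{\beta^3s}{128\pi^2}\sin^2\theta\left[|F_\lambda|^2
+\frac{2G_\lambda\zeta}{s}\,(\vec\xi\cdot\vec n)\,\ImF_\lambda
+\frac{G_\lambda^2}{s^2}\sin^2(\zeta\,\vec\xi\cdot\vec n)\right].
\label{dsig}
\eeq
The three terms start at orders $\alpha^4$, $\alpha^3\Theta$ and $\alpha^2\Theta^2$. The middle
one is the {\it complete} contribution of order $\alpha^3\Theta$. Indeed, the $\Theta=0$
amplitude starts at order $\alpha^2$, so it must be multiplied by the order $\alpha\Theta$
amplitude, which is the linear part of Eq.~(\ref{tree}). Loops with an NC vertex (including
the non-minimal gauge couplings), real emission and the $Z$ width first affect the linear term
at order $\alpha^4$. The phase $\varphi_e$ first appears at order $\alpha^3\Theta^2$, among the
radiative corrections to the last term.

It remains to find $\ImF_\lambda$. For each boson $V=W,Z$ put
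\beq
\ve=\frac{4M_V^2}{s},\qquad b=\sqrt{1-\ve},\qquad w=1+\beta^2,\qquad \tau=w-2\beta z ,
\eeq
and define the couplings
\beq
C_{WL}=\tfrac12g^4,\qquad C_{WR}=0,\qquad C_{Z\lambda}=g_Z^4g_\lambda^2 .
\eeq
In Appendix B we cut the boxes and find, for all $s>4M_H^2$,
\beq
\ImF_\lambda(s,z)=\frac1{8\pi s}\sum_{V}C_{V\lambda}\,b\,\big[f_V(z)-f_V(-z)\big],
\label{ImF}
\eeq
\beq
f_V(z)=(\tau+\ve)\,I-(\tau+2\ve)\,
\frac{\big[w-\beta z(1+b^2)\big]I-I_1+\beta zI_2}{2\beta^2(1-z^2)} .
\label{f}
\eeq
Only three logarithms occur:
\beq
I_1=\frac1{2b}\ln\frac{1+b}{1-b},\qquad
I_2=\frac1{4b\beta}\ln\frac{w+2b\beta}{w-2b\beta},\qquad
I=\frac1{2\mathcal R}\ln\frac{\mathcal P+\mathcal R}{\mathcal P-\mathcal R},
\label{logs}
\eeq
with $\mathcal P=(1+b^2)w-4b^2\beta z$ and
$\mathcal R=[\mathcal P^2-\ve^2(w^2-4b^2\beta^2)]^{1/2}$.

At first order in $\Theta$ the amplitude (\ref{tree}) is a pure $d$ wave. The total rate
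therefore needs only one moment of $\ImF_\lambda$, which we evaluate in Appendix C:
\beq
\frac{15}4\int_{-1}^1dz\,z(1-z^2)\,\ImF_\lambda=-\frac{S_\lambda}{4\pi s},\qquad
S_\lambda=\sum_VC_{V\lambda}Y_V ,
\label{moment}
\eeq
\begin{align}
Y_V={}&\frac{3K}{4b^2\beta^2}\,c_2\,(a_1-a_3)
-\frac{3\rho}{2b^2\beta}\,(c_1-c_3)\Big(\frac{3a_1+2a_3}5-b\,a_2\Big)\nonumber\\
&+\frac{(7c_0-10c_2+3c_4)(7a_0-5a_2-2a_4)}{245\,b}.
\label{Y}
\end{align}
Here $a_l=Q_l(x_1)$ and $c_l=Q_l(x_2)$ are Legendre functions of the second kind, and
\beq
x_1=\frac{1+b^2}{2b},\quad x_2=\frac{w}{2b\beta},\quad \rho=b-\beta x_2,\quad
K=2b^2\ve+\rho^2+\frac12\ve\beta^2(x_2^2-1).
\label{defs}
\eeq
The last term of Eq.~(\ref{dsig}) is integrated with $\sin^2\theta=\frac23[1-P_2(z)]$ and the
plane wave expansion in spherical Bessel functions $j_l$. This gives our main result,
\beq
\boxed{\;\sigma_\lambda=\sigma_\lambda^{\rm SM}
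-\frac{\beta^4G_\lambda S_\lambda}{1920\pi^2}\,\frac{\xi_z}{\Lambda^2}
+\frac{\beta^3G_\lambda^2}{96\pi s}\Big[1-j_0(2\zeta)-j_2(2\zeta)P_2(\xi_z)\Big].\;}
\label{main}
\eeq
For $\zeta\ll1$ it becomes
\beq
\sigma_\lambda=\sigma_\lambda^{\rm SM}-\sigma_{1\lambda}\frac{\xi_z}{\Lambda^2}
+\sigma_{2\lambda}\frac{2-\xi_z^2}{\Lambda^4},\qquad
\sigma_{1\lambda}=\frac{\beta^4G_\lambda S_\lambda}{1920\pi^2},\qquad
\sigma_{2\lambda}=\frac{\beta^5G_\lambda^2\,s}{3840\pi}.
\label{small}
\eeq
With $|G_\lambda|=2e^2$ the last term reproduces the NC QED cross section of Ref.~\cite{GL}.

The linear term has no accidental zero. We prove in Appendix C that $Y_W>0$ and $Y_Z>0$ for
every $s>4M_H^2$. Hence $S_\lambda>0$, and $\sigma_{1\lambda}$ has the sign of $G_\lambda$.
Moreover $G_L-G_R$ vanishes only at $\kappa=-1/(2s_W^2)$, where $G_L=G_R=-\kappa e^2\ne0$. So
for every $\kappa$ and every energy at least one of $\sigma_{1L}$, $\sigma_{1R}$ is nonzero.
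For $\kappa=0$ we have $\sigma_{1L}>0>\sigma_{1R}$.

\section{Numerical Analysis}

We take $\kappa=0$, $M_H=125$ GeV, $M_W=80.38$ GeV, $M_Z=91.19$ GeV,
$s_W^2=1-M_W^2/M_Z^2$ and $g^2=4\sqrt2\,G_FM_W^2=0.4263$. All numbers below are direct
evaluations of the formulas of Sec.~II, and no simulation is involved. For the unpolarized SM
cross section we use the values of Ref.~\cite{LV}, $0.0157$ fb at 500 GeV and $0.00964$ fb at
1 TeV. They refer to $M_H=120$ GeV and slightly overestimate the rate at 125 GeV.

\subsection{Pair production cross section in the NCSM}

Table~\ref{t1} lists the coefficients in Eq.~(\ref{small}). As an example, the three terms of
$Y_W$ at 500 GeV are $0.0816$, $-0.0067$ and $0.3888$. The last column gives the scale
$\Lambda_*=(\sigma_2/\sigma_1)^{1/2}$ above which the linear term is the larger NC effect, for
unpolarized beams and $|\xi_z|=1$. It is close to $2\sqrt s$, and drops to about $1.5\sqrt s$ for
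$\sigma_L$. For other orientations it is multiplied by $[(2-\xi_z^2)/|\xi_z|]^{1/2}$. At
$\Lambda=\Lambda_*$ one has $\zeta\approx0.06$, so the linear term takes over well inside the range
where the expansion in $\Theta$ is reliable.

\begin{table}[htbp]
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$\sqrt s$ (TeV) & $Y_W$ & $Y_Z$ & $\sigma_{1L}$ & $\sigma_{1R}$ & $\sigma_{2L}$ & $\sigma_{2R}$
& $\Lambda_*$ (TeV)\\
\hline\hline
0.5 & 0.464 & 0.473 & 0.0482 & $-0.0052$ & 0.0243 & 0.0157 & 0.96\\
1   & 0.447 & 0.453 & 0.0707 & $-0.0076$ & 0.161  & 0.105  & 2.05\\
3   & 0.424 & 0.425 & 0.0745 & $-0.0079$ & 1.65   & 1.07   & 6.4\\
\hline
\end{tabular}
\caption{The coefficients $\sigma_1$ (in fb TeV$^2$) and $\sigma_2$ (in fb TeV$^4$), and the
crossover scale $\Lambda_*$.}
\label{t1}
\end{table}

To count events we consider two scenarios, with luminosities of the size discussed for the ILC
\cite{ILC}, each assigned entirely to one polarization setting:
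\begin{itemize}
\item Scenario I: $\sqrt s=500$ GeV, $\mathcal L=4$ ab$^{-1}$, $(P_-,P_+)=(-0.8,+0.3)$.
\item Scenario II: $\sqrt s=1$ TeV, $\mathcal L=8$ ab$^{-1}$, $(P_-,P_+)=(-0.8,+0.2)$.
\end{itemize}
Let $N_i=\mathcal L\sigma_i$, with $\Lambda$ in TeV. Then $(N_1,N_2)=(112,\,59.0)$ in scenario I
and $(303,\,730)$ in scenario II. The SM yield is at most $(1-P_-)(1+P_+)$ times the unpolarized
one. We use this bound, $N_{\rm SM}=147$ and $167$, as the background.

Table~\ref{t2} shows the change in the number of events for a fixed orientation along the beam.
In scenario I with $\Lambda=3$ TeV, the linear term is 17 times the tree-level prediction.

\begin{table}[htbp]
\begin{tabular}{|c||c|c|c||c|c|c|}
\hline
 & \multicolumn{3}{c||}{Scenario I} & \multicolumn{3}{c|}{Scenario II}\\
$\Lambda$ (TeV) & tree only & $\xi_z=+1$ & $\xi_z=-1$ & tree only & $\xi_z=+1$ & $\xi_z=-1$\\
\hline\hline
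1.5 & 12   & $-38$  & 61  & 144 & 9     & 279\\
2   & 3.7  & $-24$  & 32  & 46  & $-30$ & 121\\
3   & 0.73 & $-12$  & 13  & 9.0 & $-25$ & 43\\
5   & 0.09 & $-4.4$ & 4.6 & 1.2 & $-11$ & 13\\
\hline
\end{tabular}
\caption{The shift $N-N_{\rm SM}$ for $|\xi_z|=1$, without and with the linear term.}
\label{t2}
\end{table}

Noncommutativity can thus {\it reduce} the rate. For a given chirality, and $\vec\xi$ along the
beam with the destructive sign, Eq.~(\ref{small}) is smallest at
$\Lambda^2=2\sigma_{2\lambda}/|\sigma_{1\lambda}|$. The deficit there is
\beq
\frac{\sigma_{1\lambda}^2}{4\sigma_{2\lambda}}=\frac{\beta^3S_\lambda^2}{3840\pi^3s},
\label{deficit}
\eeq
whatever the value of $\kappa$. This is exactly the part of $\sigma_\lambda^{\rm SM}$ carried by
the absorptive $d$ wave, which the NC amplitude then cancels. At 500 GeV it is $0.024$ fb for
$\lambda=L$, about $40\%$ of the SM rate. Eq.~(\ref{deficit}) also provides a consistency check.
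Its spin average is $0.0061$ fb at 500 GeV and $0.0020$ fb at 1 TeV, below the full one-loop
values quoted above, as it must be.

\subsection{Angular distributions in the NCSM}

{\it Azimuthal distribution:} The SM term in Eq.~(\ref{dsig}) does not depend on $\phi$. The
transverse part of $\vec\xi$, at azimuth $\phi_\xi$, adds a linear term proportional to
$\sin^3\theta\,\ImF_\lambda\cos(\phi-\phi_\xi)$. It is odd in $z$, so it shows up in the azimuth of
the forward Higgs boson and drops out of the total rate. To extract it, weight each event with
\beq
\vec O=(2\cot\theta\cos\phi,\;2\cot\theta\sin\phi,\;1),
\eeq
which is the same for both Higgs bosons. After the $\phi$ integration all three components
involve the moment (\ref{moment}), and
\beq
\int\vec O\,d\sigma_\lambda=\sigma_\lambda^{\rm SM}\,\hat z
-\sigma_{1\lambda}\,\frac{\vec\xi}{\Lambda^2}+\mathcal O(\Theta^2).
\label{vector}
\eeq
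For given $\kappa$, these three averages measure the vector $\Theta^{0i}$, including its sign.
No observable built from the squared tree amplitude can tell $\vec\xi$ from $-\vec\xi$.

{\it Polar distribution:} After integration over $\phi$ the linear term is proportional to
$\xi_z\,z(1-z^2)\,\ImF_\lambda$. Its shape is simple at high energy. For $s\to\infty$ at fixed
$|z|<1$, Eq.~(\ref{logs}) gives $\tau I\to I_1+I_2+\frac12\ln(\tau/4)$, and therefore
$f_V\to I_1+z\ln(\tau/4)/[2(1+z)]$. The mass logarithms cancel in the odd part, leaving
\beq
\ImF_\lambda\to\frac{z}{16\pi s}\left[\frac1{1+z}\ln\frac{1-z}2+\frac1{1-z}\ln\frac{1+z}2\right]
\sum_VC_{V\lambda}.
\eeq
Inserting this in Eq.~(\ref{moment}) and using
$\int_{-1}^1dz\,z^2(1-z)\ln\frac{1-z}2=-\frac29$, we find $Y_V\to\frac5{12}$. The same limit
follows from Eq.~(\ref{Y}). There the first two terms vanish, and the two factors of the third
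tend to $\frac{35}4$ and $\frac{35}3$. This checks the projection of Appendix C, and shows that
$\sigma_1$ tends to a constant at high energy.

\subsection{Constraining the NC scale $\Lambda$}

As the earth turns with sidereal frequency $\omega$, the beam direction moves relative to
$\vec\xi$ \cite{GL,DP}. Let $\vartheta_b$ and $\vartheta_\xi$ be the angles that the beam and
$\vec\xi$ make with the earth's axis. With a suitable origin of time,
$\xi_z=\xi_0+\xi_1\cos\omega t$, where $\xi_0=\cos\vartheta_b\cos\vartheta_\xi$ and
$\xi_1=\sin\vartheta_b\sin\vartheta_\xi$. Eq.~(\ref{small}) becomes
\begin{align}
\sigma(t)-\sigma^{\rm SM}={}&-\frac{\xi_0\sigma_1}{\Lambda^2}
+\Big(2-\xi_0^2-\frac{\xi_1^2}2\Big)\frac{\sigma_2}{\Lambda^4}\nonumber\\
&-\xi_1\Big(\frac{\sigma_1}{\Lambda^2}+\frac{2\xi_0\sigma_2}{\Lambda^4}\Big)\cos\omega t
-\frac{\xi_1^2\sigma_2}{2\Lambda^4}\cos2\omega t .
\label{sidereal}
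\end{align}
For an east-west beam $\xi_0=0$, and the tree-level rate has no 24 hour harmonic for any
direction of $\vec\xi$. That harmonic is then a pure interference effect.

As a benchmark we take $\xi_0=0$ and $\xi_1=1$ with a known phase. We assume uniform running in
sidereal time, full efficiency, and SM Higgs pairs as the only background. In the Gaussian
approximation the expected $\chi^2$ from the time dependent rate is
$\mathcal L\,\overline{(\sigma-\sigma^{\rm SM})^2}/\sigma^{\rm SM}$, or
\beq
\chi^2=\frac1{N_{\rm SM}}\left[\frac{N_1^2}{2\Lambda^4}+\frac{N_2^2}{8\Lambda^8}
+\frac{9N_2^2}{4\Lambda^8}\right].
\label{chi}
\eeq
The first two terms come from the modulation. They need no theoretical prediction for the mean
rate, and no Lorentz invariant new physics can imitate them. The third comes from the shift of
the mean rate. Table~\ref{t3} gives the scales at which $\chi^2=4$.

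\begin{table}[htbp]
\begin{tabular}{|c||c|c||c|c|}
\hline
 & \multicolumn{2}{c||}{Modulation only} & \multicolumn{2}{c|}{Modulation and mean rate}\\
 & tree only & with linear term & tree only & with linear term\\
\hline\hline
Scenario I  & 1.0 & 1.8 & 1.4 & 1.9\\
Scenario II & 1.8 & 2.9 & 2.6 & 3.1\\
\hline
\end{tabular}
\caption{Projected $2\sigma$ reach in $\Lambda$ (TeV) from Eq.~(\ref{chi}). The ``tree only''
columns apply the same analysis to the amplitude of Ref.~\cite{WTS} alone, by setting $N_1=0$.}
\label{t3}
\end{table}

Once the linear term dominates, the reach is $\Lambda=(N_1^2/8N_{\rm SM})^{1/4}$. It grows like
$\mathcal L^{1/4}$, whereas the tree-level term alone gives $\mathcal L^{1/8}$. These are
idealized projections and not bounds from data. Initial state radiation, electroweak
corrections, detection efficiencies and other backgrounds will change the entries of
Table~\ref{t3}, and the angular information of Eq.~(\ref{vector}) has not been used.

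\section{Conclusion}

We have calculated the term linear in $\Theta$ in $e^+e^-\to HH$. It is given differentially by
Eqs.~(\ref{dsig}) and (\ref{ImF}), and in integrated form by Eqs.~(\ref{Y}) and (\ref{main}).
The result is complete at order $\alpha^3\Theta$ and holds for any hypercharge sharing $\kappa$ in
the minimal and the non-minimal NCSM. At large $\Lambda$ the NC signal in this channel
therefore falls like $\Lambda^{-2}$ and not like $\Lambda^{-4}$. It can be a deficit as well as an
excess, and it fixes the sign of $\Theta^{0i}$. In our two scenarios it extends the reach of a
sidereal search to $1.8$ and $2.9$ TeV, beyond the range $\Lambda\le1$ TeV considered in
Refs.~\cite{DPM,DP}.

Three limitations should be kept in mind. At this order the process does not see the space-space
components of $\Theta$ in the center-of-mass frame. Time-space noncommutativity has
unitarity problems when it is resummed inside loops \cite{GM}, although the linear term involves
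only one insertion of a local Hermitian operator and an ordinary SM loop. Finally, our comparison
is with earlier work on this channel. Other collider processes \cite{HPR,Bara} give independent
information on $\Lambda$, and low energy tests of Lorentz invariance give much stronger, though
model dependent, limits \cite{Carroll,Anisimov}.

\appendix

\section{Feynman rules for the tree amplitude}

The covariant derivative in the Higgs kinetic term is \cite{Calmet,WTS}
\beq
\hat D_\mu\hat\Phi=\partial_\mu\hat\Phi-i\hat V_\mu\star\hat\Phi+i\hat\Phi\star\hat V'_\mu,\qquad
V=\frac{1+\kappa}2g'B+\frac g2\sigma^aW^a,\qquad V'=\frac\kappa2g'B .
\eeq
The SW map changes $V$ by terms at least quadratic in the gauge fields, which do not enter a
vertex with one gauge boson. Its corrections to the Higgs and electron fields enter such a
vertex multiplied by the free equations of motion, and vanish on shell. The ambiguities of the
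map drop out as well \cite{WTS}. At first order this is because they are local redefinitions
of the ordinary fields. We may therefore insert $\Phi=(0,v+H)^T/\sqrt2$ directly. The terms
with one neutral gauge field and two Higgs fields are
\beq
\mathcal L=\frac12\partial^\mu H\big(-iV_{22\,\mu}\star H+iH\star V'_\mu\big)+{\rm h.c.}
=-\frac i2\,\partial^\mu H\,(U_\mu\star H-H\star U_\mu),
\eeq
\beq
U=V_{22}+V'=\kappa eA-g_Z\Big(\frac12+\kappa s_W^2\Big)Z .
\eeq
Take $U\propto e^{-ikx}$ with $k=p_3+p_4$, and outgoing waves $e^{ip_3x}$, $e^{ip_4x}$. With
$p\Theta q=p_\mu\Theta^{\mu\nu}q_\nu$ we have
$-i[e^{-ikx},e^{ipx}]_\star=2\sin(\frac12k\Theta p)\,e^{i(p-k)x}$. The two contractions then give
the matrix element $i\Delta^\mu\sin(\frac12p_3\Theta p_4)$ for $U_\mu\to HH$. In the
center-of-mass frame
\beq
\tfrac12\,p_3\Theta p_4=\tfrac12\sqrt s\;p_3^i\,\Theta^{0i}=\zeta\,\vec\xi\cdot\vec n .
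\eeq
The electron couples through $J_\lambda^\mu(-eA_\mu+g_Zg_\lambda Z_\mu)$, times a Moyal phase
$e^{i\varphi_e}$. Each exchanged boson contributes the product of its two couplings divided by
$s-M^2$, where $M$ is its mass. This gives Eqs.~(\ref{tree}) and (\ref{G}).

\section{Momentum prescriptions and the cut of the boxes}

We use the 't Hooft-Feynman gauge. The fermion vertex is $ig_f\gamma^\mu P_\lambda$ and the
$HVV$ vertex is $i\eta M_Vg^{\mu\nu}$. Here $(g_f,\eta)=(g/\sqrt2,\,g)$ for the $W$, with $\lambda=L$
only, and $(g_Zg_\lambda,\,g_Z)$ for the $Z$. Thus $C_{V\lambda}=g_f^2\eta^2$. The massless fermion
line emits two vector bosons with momenta $q_1$ and $q_2$. These turn into $HH$ by exchanging a
vector boson or its Goldstone partner. With $\ell=p_1-q_1=q_2-p_2$, the two halves of the box are
\beq
L^{\mu\nu}=-g_f^2\,\frac{\bar v\gamma^\nu\sla\ell\gamma^\mu P_\lambda u}{\ell^2},\qquad
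T^{\mu\nu}=\eta^2\,\frac{M_V^2g^{\mu\nu}+(p_3-\frac12q_1)^\mu(p_4-\frac12q_2)^\nu}{(q_1-p_3)^2-M_V^2}.
\eeq
On physical polarizations $T^{\mu\nu}$ equals the unitary gauge exchange amplitude, which
confirms the relative sign of its two terms. The second box follows from $p_3\leftrightarrow p_4$.
For the $Z$, the second ordering on the fermion line is compensated by the factor $\frac12$ for
identical bosons.

Choose $\vec n$ in the $xz$ plane. The terms of the spinor string that are imaginary relative to
$J\cdot\Delta$ are then odd in $\ell_y$ and integrate to zero. So $F_\lambda$ has a real numerator,
and its imaginary part follows from the cutting rules \cite{Cut}. Since $M_H<2M_W$ and the
momentum transfers are spacelike, the only open cut passes through $q_1$ and $q_2$. In units with
$\sqrt s=2$, so that $M_V^2=\ve$, the momenta on the cut are
\beq
p_{1,2}=(1,\pm\hat z),\qquad p_{3,4}=(1,\pm\beta\vec n),\qquad q_{1,2}=(1,\pm b\,\vec m),\qquad
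\ell=(0,\hat z-b\,\vec m),
\eeq
with $\vec m$ a unit vector. The two remaining denominators are
\beq
D_1=-\ell^2=1+b^2-2b\,m_z,\qquad D_2=M_V^2-(q_1-p_3)^2=w-2b\beta\,\vec m\cdot\vec n .
\eeq
Writing $\langle\cdots\rangle$ for the average over $\vec m$, the contribution of $V$ is
\beq
2\,(J\cdot\Delta)\,\ImF=\frac b{8\pi}\,\langle L_{\mu\nu}T^{\mu\nu}\rangle+(\vec n\to-\vec n).
\label{cut}
\eeq

Any term with only one of the two denominators left, and a numerator linear in $J\cdot n$ and
$J\cdot m$ with constant coefficients, averages to a constant times $J\cdot\Delta$. Such a term
cancels against its image under $\vec n\to-\vec n$. The Dirac equation gives
$q_1^\mu L_{\mu\nu}=g_f^2J_\nu$ and $q_2^\nu L_{\mu\nu}=-g_f^2J_\mu$, so all terms of $T^{\mu\nu}$
that contain $q_1^\mu$ or $q_2^\nu$ are of this kind. What remains is
\beq
L_{\mu\nu}T^{\mu\nu}\to-\frac{C_{V\lambda}}{D_1D_2}\;
\bar v\,\big(-2\ve\,\sla\ell+\sla p_4\,\sla\ell\,\sla p_3\big)P_\lambda u .
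\eeq
For $\lambda=L$ the Weyl spinors are proportional to $u=(0,1)^T$ and $v=(1,0)^T$. Dropping their
common normalization, and writing $a_-=a_x-ia_y$, we have $\bar v\,\sla aP_Lu=a_-$, so that
$J\cdot\Delta=2\beta n_-$. Also
\begin{align}
\bar v\,\sla p_4\,\sla\ell\,\sla p_3P_Lu
&=-\big[(1-\beta\vec n\cdot\vec\sigma)(\vec\ell\cdot\vec\sigma)(1+\beta\vec n\cdot\vec\sigma)\big]_{12}
\nonumber\\
&=-\tau\,\ell_-+2\beta\,(\beta\,\vec n\cdot\vec\ell-\ell_z)\,n_- .
\end{align}
For $\lambda=R$ the same relations hold with $a_-\to-(a_x+ia_y)$. Now $\ell_-=-b\,m_-$ and
$2(\beta\,\vec n\cdot\vec\ell-\ell_z)=-(\tau+\ve+D_1-D_2)$. The terms $D_1$ and $D_2$ cancel as before,
and Eq.~(\ref{cut}) becomes
\beq
4\beta n_-\,\ImF=-\frac{C_{V\lambda}b}{8\pi}\Big\langle\frac{\mathcal N}{D_1D_2}\Big\rangle
+(\vec n\to-\vec n),\qquad
\mathcal N=b\,(\tau+2\ve)\,m_--\beta\,(\tau+\ve)\,n_- .
\label{N}
\eeq

The scalar averages are $I_1=\langle1/D_1\rangle$, $I_2=\langle1/D_2\rangle$ and
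\beq
I=\Big\langle\frac1{D_1D_2}\Big\rangle
=\int_0^1\frac{dx}{x^2\ve^2+2x(1-x)\mathcal P+(1-x)^2(w^2-4b^2\beta^2)} ,
\eeq
where we used a Feynman parameter and
$\langle(A-\vec B\cdot\vec m)^{-2}\rangle=(A^2-\vec B^2)^{-1}$. They give Eq.~(\ref{logs}). The
vector $\langle\vec m/D_1D_2\rangle$ lies in the plane of $\hat z$ and $\vec n$. Its scalar products
with these two vectors are $[(1+b^2)I-I_2]/2b$ and $(wI-I_1)/2b\beta$. Hence
\beq
\Big\langle\frac{b\,m_-}{D_1D_2}\Big\rangle
=\frac{[w-\beta z(1+b^2)]I-I_1+\beta zI_2}{2\beta(1-z^2)}\;n_- ,
\eeq
and $\langle\mathcal N/D_1D_2\rangle=-\beta n_-f_V(z)$. Restoring the dimension with a factor $4/s$,
we obtain Eqs.~(\ref{ImF}) and (\ref{f}).

\section{The $d$ wave and its sign}

By Eqs.~(\ref{ImF}) and (\ref{moment}), $Y_V=-\frac{15}4b\int dz\,z(1-z^2)f_V$. Equivalently, the
$l=2$ spherical harmonic component of $\langle\mathcal N/D_1D_2\rangle$, as a function of $\vec n$,
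is $(\beta Y_V/b)\,z\,n_-$. Put $y=\vec m\cdot\vec n$ and $\vec t=\vec n-y\,\vec m$. Then
$D_1=2b(x_1-m_z)$ and $D_2=2b\beta(x_2-y)$. Substituting $z=y\,m_z+t_z$ and $n_-=y\,m_-+t_-$ in
Eq.~(\ref{N}) gives
\begin{align}
\mathcal N={}&m_-\big[b(w+2\ve)-\beta y(w+\ve)-2\beta y\,m_z(b-\beta y)-\beta^2(1-y^2)m_z\big]\nonumber\\
&-\beta\big[2(b-\beta y)\,m_-t_z+(w+\ve-2\beta y\,m_z)\,t_-\big]+\beta^2\Pi ,
\end{align}
where $\Pi=2t_zt_-+(1-y^2)m_zm_-$ is a component of the traceless part of $2t_it_j$ in the plane
normal to $\vec m$.

Two replacements leave the $l=2$ component unchanged. First, we may set $y=x_2$ in the
coefficients of $m_-$, $m_-t_z$ and $t_-$, since the difference divided by $D_2$ has degree at most
one in $\vec n$. Second, we may add constant multiples of $D_1m_-$ and $D_1t_-$, since
$\langle m_-/D_2\rangle$ and $\langle t_-/D_2\rangle$ are proportional to $n_-$. At $y=x_2$ and
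$m_z=x_1$ the first square bracket equals $K/b$. At the same point
$w+\ve-2\beta y\,m_z=\rho\ve/b=(2\rho/b)(1-b\,m_z)$. Therefore
\beq
\mathcal N\to\frac Kb\,m_--\frac{2\beta\rho}b\big[b\,m_-t_z+(1-b\,m_z)\,t_-\big]+\beta^2\Pi .
\eeq

At fixed $\vec m$, the functions $P_l(y)$, $\vec t\,P_l'(y)$ and $\Pi P_l''(y)$ are spherical
harmonics of degree $l$ in $\vec n$. We use $(x_2-y)^{-1}=\sum_l(2l+1)c_lP_l(y)$ and
$(2l+1)P_l=P_{l+1}'-P_{l-1}'$ to read off the $l=2$ components:
\beq
\frac1{x_2-y}\to5c_2P_2(y),\qquad \frac{\vec t}{x_2-y}\to3(c_1-c_3)\,y\,\vec t,\qquad
\frac\Pi{x_2-y}\to\frac{7c_0-10c_2+3c_4}7\,\Pi .
\eeq
Next we average over the azimuth of $\vec m$ about $\hat z$. This sends $y\to z\,m_z$,
$y\,m_-\to\frac12(1-m_z^2)n_-$ and $y^2m_-\to m_z(1-m_z^2)\,z\,n_-$, so that
\begin{align}
m_-P_2(y)&\to\tfrac35\big[P_1(m_z)-P_3(m_z)\big]\,z\,n_-,\nonumber\\
y\big[b\,m_-t_z+(1-b\,m_z)t_-\big]&\to\big[m_z^3-bP_2(m_z)\big]\,z\,n_-,\\
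\Pi&\to(1-m_z^4)\,z\,n_- .\nonumber
\end{align}
Finally $\langle P_l(m_z)/(x_1-m_z)\rangle=a_l$, with $m_z^3=\frac15(3P_1+2P_3)$ and
$1-m_z^4=\frac4{35}(7P_0-5P_2-2P_4)$. Collecting the three terms, with the factor $1/4b^2\beta$ from
the denominators, gives Eq.~(\ref{Y}).

We now show that $Y_V>0$. For $x>1$, Heine's integral
$Q_l(x)=\int_0^\infty dt\,(x+\sqrt{x^2-1}\cosh t)^{-l-1}$ gives
$0<Q_{l+1}<(x-\sqrt{x^2-1})\,Q_l$. Both $x_1$ and $x_2$ exceed one. So $a_l$ and $c_l$ are positive
and decreasing in $l$, and $a_3<b\,a_2$. The first term of Eq.~(\ref{Y}) is therefore positive. So is
the third, because
\beq
7c_0-10c_2+3c_4=\frac{105}{16}\int_{-1}^1dy\,\frac{(1-y^2)^2}{x_2-y}>0 .
\eeq
For the second term we use the recursion relation $Q_1-Q_3=\frac52(xQ_2-Q_3)$. It gives
$c_1-c_3<\frac52x_2c_2$ and $(x_1-b)a_2<\frac25(a_1-a_3)$, and hence
\beq
0<\frac{3a_1+2a_3}5-b\,a_2=(x_1-b)\,a_2+\frac{a_1-a_3}5<\frac35(a_1-a_3).
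\eeq
The second term thus has the sign of $-\rho$, where $\rho=2(M_H^2-2M_V^2)/(b\,s)$. For the $Z$ we have
$\rho<0$, and all three terms are positive. For the $W$ we have $\rho>0$, so $\beta x_2<b$. With
$K>2b^2\ve$ and $b^2>1-M_W^2/M_H^2$, the magnitude of the second term divided by the first is less
than
\beq
\frac{3\rho\,\beta x_2}{K}<\frac{3}{4b^2}\Big(\frac{M_H^2}{M_W^2}-2\Big)
<\frac34\,\frac{M_H^2/M_W^2-2}{1-M_W^2/M_H^2}\approx0.54<1 .
\eeq
Hence $Y_W>0$ and $Y_Z>0$ at all energies above threshold.

\begin{thebibliography}{99}
\bibitem{GH} K.~J.~F.~Gaemers and F.~Hoogeveen, Z. Phys. C {\bf 26}, 249 (1984).
\bibitem{DDJ} A.~Djouadi, V.~Driesen and C.~J\"unger, Phys. Rev. D {\bf 54}, 759 (1996).
\bibitem{LV} J.~J.~Lopez-Villarejo and J.~A.~M.~Vermaseren, Phys. Lett. B {\bf 675}, 356 (2009),
arXiv:0812.3750. This paper corrects the relative sign of the crossed boxes in
Refs.~\cite{GH,DDJ}.
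\bibitem{Vasquez} A.~Vasquez, C.~Degrande, A.~Tonero and R.~Rosenfeld, arXiv:1901.05979.
\bibitem{Snyder} H.~S.~Snyder, Phys. Rev. {\bf 71}, 38 (1947).
\bibitem{SW} N.~Seiberg and E.~Witten, JHEP {\bf 09} (1999) 032.
\bibitem{Calmet} X.~Calmet, B.~Jur\v{c}o, P.~Schupp, J.~Wess and M.~Wohlgenannt,
Eur. Phys. J. C {\bf 23}, 363 (2002).
\bibitem{Melic} B.~Meli\'c, K.~Passek-Kumeri\v{c}ki, J.~Trampeti\'c, P.~Schupp and M.~Wohlgenannt,
Eur. Phys. J. C {\bf 42}, 483 (2005).
\bibitem{GL} H.~Grosse and Y.~Liao, arXiv:hep-ph/0105090.
\bibitem{DPM} P.~K.~Das, A.~Prakash and A.~Mitra, Phys. Rev. D {\bf 83}, 056002 (2011),
arXiv:1009.3571.
\bibitem{DP} P.~K.~Das and A.~Prakash, arXiv:1207.1246.
\bibitem{WTS} W.~Wang, F.~Tian and Z.-M.~Sheng, arXiv:1105.0252.
\bibitem{DKR} A.~De R\'ujula, J.~M.~Kaplan and E.~de Rafael, Nucl. Phys. B {\bf 35}, 365 (1971).
\bibitem{HPR} J.~L.~Hewett, F.~J.~Petriello and T.~G.~Rizzo, Phys. Rev. D {\bf 64}, 075012 (2001).
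\bibitem{ILC} T.~Barklow {\it et al.}, arXiv:1506.07830.
\bibitem{GM} J.~Gomis and T.~Mehen, arXiv:hep-th/0005129.
\bibitem{Bara} F.~Z.~Bara, S.~Zaiem and Y.~Delenda, arXiv:2601.01527.
\bibitem{Carroll} S.~M.~Carroll, J.~A.~Harvey, V.~A.~Kosteleck\'y, C.~D.~Lane and T.~Okamoto,
arXiv:hep-th/0105082.
\bibitem{Anisimov} A.~Anisimov, T.~Banks, M.~Dine and M.~Graesser, arXiv:hep-ph/0106356.
\bibitem{Cut} R.~E.~Cutkosky, J. Math. Phys. {\bf 1}, 429 (1960).
\end{thebibliography}

\end{document}
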